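# Interpolating for Blind Transmitters: A Short Proof of Relay-Aided Interference Alignment and Its Exact Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian and Yener stated that $J$ half-duplex relays, each with $L$ antennas and global channel state information (CSI), let the $M\times N$ X channel reach $\frac{MN}{M+N-1}$ degrees of freedom (DoF) without CSI at the transmitters (CSIT), provided that $JL^2\ge (M-1)(N-1)$. This cannot be proved as stated: for $M=4$, $N=2$, one two-antenna relay and Rayleigh fading, the DoF is $3/2$, not $8/5$. We show that under the same hypothesis the DoF is exactly $\frac{\mu N}{\mu+N-1}$, where $\mu=\min\{M,JL+1\}$. The statement is therefore true precisely when $JL\ge M-1$, and we give a short proof for this entire range. In the main case, each relay antenna interpolates its received samples by a polynomial in the channel coefficients and transmits the value of that polynomial at the current channel. The companion theorem on the $K$-user interference channel is proved in full by the same method.

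## I. Introduction

The DoF of a wireless network is the rate at which its sum capacity grows with the logarithm of the transmit power. With global CSIT, interference alignment gives $\frac K2$ DoF for the $K$-user interference channel [2] and $\frac{MN}{M+N-1}$ DoF for the $M\times N$ X channel [3]. With blind transmitters and i.i.d. Rayleigh fading, both values fall to one [4].

Tian and Yener [1] proposed recovering this loss with relays that know the channel. Their main theorem, [1, Theorem 1], states that $J$ half-duplex relays with $L$ antennas restore the DoF of the X channel whenever

$$JL^2\ge (M-1)(N-1). \tag{1}$$

Their Theorem 3 states the same for the interference channel whenever $JL^2\ge K(K-2)$. Both arguments write alignment as a linear system in the entries of the relay matrices, count equations and unknowns, and assert that the system has full rank. Reference [5] recasts the X channel argument with Kronecker products, allows unequal relays, and makes the same assertion. The rank can in fact be deficient, even for $M=N$ (Remark 2), and for some parameters the X channel statement itself fails (Remark 1).

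In this paper we prove the X channel statement for all parameters for which it is true, and we find the correct DoF for the other parameters satisfying (1). The statement needs no correction if $M\le N+1$ or $L\le N-1$, which covers all $K$-user X channels and all networks of single-antenna relays. The interference channel statement needs no correction at all. The proofs have no alignment system whose solvability must be established. The relay signals are given by formulas, and decodability in the X channel is checked by substituting unit vectors. They also show that $M$ relay antennas suffice, however they are distributed and however large $N$ is.

Several ingredients come from earlier work.

- The transmission schedule, including the repetition of a sum of symbols by one transmitter, is that of [1].
- Alignment along monomials in the channel coefficients is due to Cadambe and Jafar [2], [3].
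- The closest precedent for our relay operation is the aligned network diagonalization of Shomorony and Avestimehr [6], in which relays replace monomials in one channel matrix by monomials in another. Their sources use CSI to precode along these monomials. We observe that this precoding is unnecessary, because every list of samples is the list of values of some polynomial. For the X channel we also leave the intended receiver's coefficients out of the variables.
- Overheard interference is used as side information in [7]. Precoding so that a receiver hears the same interference again is the space-time alignment of Lee and Heath [8], and a form of it appears in the single-relay scheme of [1].
- Our upper bound uses the statistical equivalence of channel outputs, as in Vaze and Varanasi [4], [9].

Throughout, channel vectors are rows, signal vectors are columns, $\mathbf e_b$ is the $b$th unit row vector, and $Y^t=(Y(1),\dots,Y(t))$.

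Section II gives the model and three standard tools. Section III treats the X channel and Section IV the interference channel. Section V concludes.

## II. System Model

### A. $M\times N$ X Channel with Relays

We use the model of [1]. Each of $M$ single-antenna transmitters has an independent message for each of $N$ single-antenna receivers. We take $M,N\ge2$, since otherwise the target DoF is one and time sharing attains it. There are $J$ relays with $L$ antennas each, and we number their antennas $a=1,\dots,JL$. In slot $t$, the outputs at receiver $n$ and at relay antenna $a$ are

$$Y_n(t)=\mathbf h_n(t)\mathbf X(t)+\mathbf g_n(t)\mathbf X_R(t)+Z_n(t),\qquad V_a(t)=\mathbf f_a(t)\mathbf X(t)+Z'_a(t). \tag{2}$$

Here $\mathbf X(t)\in\mathbb C^M$ and $\mathbf X_R(t)\in\mathbb C^{JL}$ are the inputs of the transmitters and the relays, and the noises are independent $\mathcal{CN}(0,1)$. In each slot the relays either listen, so that $\mathbf X_R(t)=0$, or transmit and observe nothing. Every node has average power at most $P$.

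The channel coefficients are drawn independently, over links and slots, from a continuous distribution. The relays and receivers know all past and current coefficients. The input of a transmitter is a function of its messages only. The DoF is $\lim_{P\to\infty}C_\Sigma(P)/\log P$, where $C_\Sigma$ is the sum capacity.

For upper bounds, and hence for statements of optimality, we assume that a coefficient $h$ satisfies $E\log(1+|h|^2)<\infty$. Achievability needs no moment condition.

### B. $K$-user Interference Channel with Relays

Here $M=N=K\ge 2$, and transmitter $k$ has a message for receiver $k$ only. The model is otherwise the same.

### C. Standard Tools

*Genericity.* A rational function of the channel coefficients that is not identically zero is almost surely defined and nonzero. This follows by induction on the number of variables, because a nonzero polynomial in one variable has finitely many roots.

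*Interpolation.* Let $\Pi_q$ be the space of polynomials of total degree at most $q$ in $D$ variables, and put

$$T=\dim\Pi_q=\binom{q+D}{D},\qquad \delta=\dim\Pi_{q+1}-T=\frac{D}{q+1}\,T. \tag{3}$$

Call $T$ points of $\mathbb C^D$ an *interpolation set* if evaluation at these points is a bijection $\Pi_q\to\mathbb C^T$. Such sets exist, since point evaluations span the dual of $\Pi_q$. Hence the determinant of the evaluation map is a nonzero polynomial in the points. By rank–nullity, the members of $\Pi_{q+1}$ that vanish on a given interpolation set form a space of dimension $\delta$.

*From rank to rate.* A *linear scheme* operates on frames of $\tau$ slots. Each transmitter sends fixed linear combinations of its own symbols. Each relay sends channel-dependent linear combinations of its earlier observations.

**Lemma 1.** *Suppose that, almost surely, each receiver in a linear scheme has a channel-dependent linear map of its noiseless observations that eliminates all unwanted symbols and has rank at least $r$ on the wanted symbols. Then all receivers simultaneously achieve $r/\tau$ DoF.*

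The routine proof is in the Appendix. In view of the lemma, we omit noise when describing schemes.

## III. Relay-Aided Interference Alignment for the X Channel

We begin with an upper bound, which shows how much of [1, Theorem 1] can be true. The achievability proof does not depend on it.

**Proposition 1.** *For all $J$ and $L$, the DoF of the $M\times N$ X channel without CSIT is at most*

$$\frac{\mu N}{\mu+N-1},\qquad \mu=\min\{M,JL+1\}.$$

*Proof.* Consider codes of length $\ell\to\infty$ with vanishing error probability. Let $W$ be the set of all messages and $R$ their total rate. Let $W_n$ be the messages for receiver $n$ and $R_n$ their total rate. Let $\mathcal H$ be the set of all channel coefficients.

Define $\mathbf V(t)=(V_a(t))_a$ by (2) in every slot, whether or not the relays listen, and put $\hat Y_n(t)=\mathbf h_n(t)\mathbf X(t)+Z_n(t)$. We use two facts.

- The relay input $\mathbf X_R(t)$, and hence $Y_n(t)-\hat Y_n(t)$, is a function of $(\mathbf V^{t-1},\mathcal H)$.
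- Since $\mathbf X(t)$ depends only on $W$, the joint law of $W$, $\mathcal H$ and all the $\hat Y_k$ and $V_a$ is unchanged if, in any slot, we permute the pairs $(\mathbf h_k(t),\hat Y_k(t))$ and $(\mathbf f_a(t),V_a(t))$ among themselves.

Fix $n$. These facts and Fano's inequality give, for every $k$,

$$H(W_k\mid \hat Y_n^\ell,\mathbf V^\ell,\mathcal H)=H(W_k\mid \hat Y_k^\ell,\mathbf V^\ell,\mathcal H)\le H(W_k\mid Y_k^\ell,\mathcal H)=o(\ell).$$

With $S_t=(W_n,\hat Y_n^{t-1},\mathbf V^{t-1},\mathcal H)$, the chain rule then yields

$$\ell(R-R_n)-o(\ell)\le\sum_{t=1}^{\ell} I\big(W;\hat Y_n(t),\mathbf V(t)\mid S_t\big). \tag{4}$$

Put $I_t=I(W;\hat Y_n(t)\mid S_t)$. By symmetry, $I(W;V_a(t)\mid S_t)=I_t$ for every $a$. The outputs in slot $t$ are independent given $(W,S_t)$. Hence the $\mu$ outputs $\hat Y_n(t),V_1(t),\dots,V_{\mu-1}(t)$ contribute at most $\mu I_t$ to the $t$th term of (4).

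Further outputs exist only if $\mu=M$. In that case, let $\mathbf B$ be the $M\times M$ channel matrix of the first $M$ outputs. A further output $V_a(t)$ can be estimated by applying $\mathbf f_a\mathbf B^{-1}$ to those outputs, or it can be estimated by zero. By the Gaussian entropy bound, it adds at most

$$E\log\Big(1+\min\big\{\|\mathbf f_a\mathbf B^{-1}\|^2,\ \|\mathbf f_a\|^2P_t\big\}\Big),\qquad P_t=E\|\mathbf X(t)\|^2.$$

This expression is concave and nondecreasing in $P_t$, so its average over $t$ is at most its value at $MP$. That value is $o(\log P)$ by dominated convergence. In all cases, therefore,

$$\ell(R-R_n)-o(\ell)\le \mu\sum_t I_t+\ell\,o(\log P). \tag{5}$$

Next, $S_t$ determines both $Y_n^{t-1}$ and $Y_n(t)-\hat Y_n(t)$. Thus

$$I_t=h(Y_n(t)\mid S_t)-\log\pi e\le h(Y_n(t)\mid Y_n^{t-1},W_n,\mathcal H)-\log\pi e .$$

Summing over $t$ and applying Fano's inequality to $W_n$, we obtain

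$$\sum_t I_t\le h(Y_n^\ell\mid\mathcal H)-\ell\log \pi e-\ell R_n+o(\ell)\le \ell\big(\log P+O(1)-R_n\big)+o(\ell). \tag{6}$$

The last step uses Jensen's inequality and the bound

$$E\big[|Y_n(t)|^2\mid\mathcal H\big]\le\big(1+\|\mathbf h_n(t)\|^2+\|\mathbf g_n(t)\|^2\big)\big(1+E\big[\|\mathbf X(t)\|^2+\|\mathbf X_R(t)\|^2\mid\mathcal H\big]\big).$$

By (5) and (6), $R-R_n\le\mu(\log P-R_n)+o(\log P)$. Summing over $n$ gives $(\mu+N-1)R\le\mu N\log P+o(\log P)$. ∎

**Remark 1.** The parameters $M=4$, $N=2$, $J=1$, $L=2$ satisfy (1), so [1, Theorem 1] and [5, Theorem 1] assert $8/5$ DoF. Proposition 1 bounds the DoF by $3/2$. The bound also applies to nonlinear schemes and to relays that choose when to listen according to the channel.

### A. $M\times N$ X Channel with $J$ Relays with $L$ Antennas

**Theorem 1.** *The $M\times N$ X channel without CSIT achieves $\frac{MN}{M+N-1}$ DoF if*

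*(i) $JL\ge M$, or*

*(ii) $JL=M-1$ and $L\ge N-1$.*

*In particular, it does so whenever (1) holds and $JL\ge M-1$.*

*Proof.* The last assertion holds because (1) and $JL=M-1$ give $L\ge N-1$.

A frame consists of $N$ *data blocks* followed by $M-1$ *relay blocks*, all of the same length. In each slot $t$ of data block $\gamma$, the transmitters send a fresh vector $\mathbf d(t)\in\mathbb C^M$ of symbols for receiver $\gamma$, and the relays listen.

In the relay blocks, only $M$ antennas transmit, and we call them *helpers*. In case (i) they are the first $M$ relay antennas. In case (ii) they are the $M-1$ relay antennas and transmitter $M$, for which we set $\mathbf f_M(t)=\mathbf e_M$. After a data slot $t$, helper $a$ knows $z_a(t)=\mathbf f_a(t)\mathbf d(t)$.

The matrices $\mathbf F(t)$ with rows $\mathbf f_1(t),\dots,\mathbf f_M(t)$ are almost surely invertible. We condition on them and regard $\mathbf z(t)=\mathbf F(t)\mathbf d(t)$ as the data. In a data slot, receiver $n$ hears

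$$\sum_{a=1}^M c_{na}(t)z_a(t),\qquad\text{where }\ \mathbf c_n(t)=\mathbf h_n(t)\mathbf F(t)^{-1}.$$

In a relay slot, let $c_{na}(t)$ denote the channel from helper $a$ to receiver $n$. The $c_{na}(t)$ arise from independent coefficients by an invertible linear change of variables, so genericity applies to them.

**Case (i).** Take $D=M(N-1)$ and blocks of length $T$, as in (3). Let

$$\xi_\gamma(t)=\big(c_{na}(t)\big)_{n\ne\gamma,\ 1\le a\le M}\in\mathbb C^D$$

list the coefficients of all receivers *other than* $\gamma$, and denote the corresponding variables by $x_{na}$. Almost surely, for every $\gamma$ and every block, the $T$ points $\xi_\gamma(t)$ form an interpolation set.

Helper $a$ finds the polynomial $p_{\gamma a}\in\Pi_q$ with $p_{\gamma a}(\xi_\gamma(t))=z_a(t)$ for all $t$ in data block $\gamma$. In each relay slot $t$, it sends

$$\sum_{\gamma=1}^N p_{\gamma a}(\xi_\gamma(t)).$$

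Thus, both in data block $\gamma$ and in the relay blocks, the symbols for receiver $\gamma$ reach receiver $n$ as

$$\sum_{a=1}^M c_{na}(t)\,p_{\gamma a}(\xi_\gamma(t)). \tag{7}$$

*Interference.* For $\gamma\ne n$, each $c_{na}(t)$ is a coordinate of $\xi_\gamma(t)$. So (7) is the value at $\xi_\gamma(t)$ of the single polynomial

$$Q=\sum_a x_{na}\,p_{\gamma a}\in\Pi_{q+1}.$$

Receiver $n$ interpolates its observations from data block $\gamma$ by $\tilde Q\in\Pi_q$, and subtracts $\tilde Q(\xi_\gamma(t))$ in each relay slot. The difference $Q-\tilde Q$ vanishes on an interpolation set, so it lies in a $\delta$-dimensional space determined by the channel. Once this is done for all $\gamma\neq n$, the remaining interference lies in a known space of dimension at most $(N-1)\delta$.

*Desired signal.* For $\gamma=n$, consider (7) on data block $n$ and the $M-1$ relay blocks. It is an $MT\times MT$ linear map of $(p_{n1},\dots,p_{nM})$, and this tuple is an invertible linear image of the wanted symbols. The points $\xi_n(t)$ do not involve $\mathbf c_n(t)$. Substituting $\mathbf c_n(t)=\mathbf e_b$ throughout the $b$th of these $M$ blocks makes the map block diagonal, with bijective evaluation maps on the diagonal. Its determinant is therefore a nonzero polynomial, and the map is almost surely invertible.

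Projecting out the remaining interference leaves rank at least $MT-(N-1)\delta$. By Lemma 1 and (3), the DoF is at least

$$\frac{N\big(MT-(N-1)\delta\big)}{(M+N-1)T}\ \longrightarrow\ \frac{MN}{M+N-1}\qquad(q\to\infty).$$

**Case (ii).** Take blocks of one slot, so that data block $\gamma$ is slot $\gamma$. Receiver $n$ divides each observation by $c_{nM}(t)$. We may thus assume that $c_{nM}(t)=1$, and genericity still applies to the other coefficients.

Let $\mathbf c_n^j(t)$ and $\mathbf z^j(\gamma)$ be the length-$L$ parts of $\mathbf c_n(t)$ and $\mathbf z(\gamma)$ that belong to relay $j$. Form the $L\times L$ matrix $\mathbf C_\gamma^j(t)$ from the $N-1$ rows $\mathbf c_n^j(t)$, $n\ne\gamma$, followed by the last $L-N+1$ rows of the identity. It is almost surely invertible. In relay slot $t$, transmitter $M$ sends $\sum_\gamma z_M(\gamma)$, which requires no CSI, and relay $j$ sends

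$$\sum_{\gamma=1}^N\mathbf U_\gamma^j(t)\,\mathbf z^j(\gamma),\qquad \mathbf U_\gamma^j(t)=\mathbf C_\gamma^j(t)^{-1}\mathbf C_\gamma^j(\gamma).$$

*Interference.* For $\gamma\ne n$ we have $\mathbf c_n^j(t)\mathbf U_\gamma^j(t)=\mathbf c_n^j(\gamma)$. So the symbols for receiver $\gamma$ reach receiver $n$ exactly as they did in slot $\gamma$, and receiver $n$ subtracts that observation.

*Desired signal.* What remains is an $M\times M$ system in $\mathbf z(n)$ with rows

$$\big(\mathbf c_n^1(t)\mathbf U_n^1(t),\ \dots,\ \mathbf c_n^J(t)\mathbf U_n^J(t),\ 1\big),\qquad t=n,\ N+1,\dots,N+M-1,$$

where $\mathbf U_n^j(n)$ is the identity. The matrices $\mathbf U_n^j(t)$ are invertible and do not involve the coefficients of receiver $n$. We can therefore substitute values for those coefficients so that the first $M-1$ entries of the rows are $\mathbf 0,\mathbf e_1,\dots,\mathbf e_{M-1}$. This matrix is nonsingular, so the system is almost surely invertible. Lemma 1 applies with $r=M$ and $\tau=M+N-1$. ∎

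**Remark 2.** Adding the hypothesis $JL\ge M-1$ does not repair the rank assertion in [1], [5]. Take $M=N=8$, $J=2$ and $L=5$. For a fixed pair of slots, their $49$ equations depend on the $50$ unknowns only through

$$\mathbf G_1\mathbf U_1\mathbf F_1+\mathbf G_2\mathbf U_2\mathbf F_2,$$

where $\mathbf G_j$ and $\mathbf F_j$ are channel matrices of sizes $7\times5$ and $5\times 8$. The column spaces of the $\mathbf G_j$ meet in dimension at least $3$, and the row spaces of the $\mathbf F_j$ meet in dimension at least $2$. The rank is thus at most $50-3\cdot2=44$. For the $8$-user interference channel with the same relays, the $48$ equations of [1] likewise have rank at most $50-2\cdot 2=46$.

**Remark 3.** In case (i), the DoF is obtained as a limit over growing frames, which suffices for the DoF as defined here and in [1]. We do not reprove the further remark in [1] that a finite frame attains the limit, except in case (ii).

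### B. The Exact DoF under Condition (1)

**Corollary 1.** *If (1) holds, the DoF equals $\frac{\mu N}{\mu+N-1}$ with $\mu=\min\{M,JL+1\}$. It equals $\frac{MN}{M+N-1}$ if and only if $JL\ge M-1$. This inequality follows from (1) whenever $M\le N+1$ or $L\le N-1$.*

*Proof.* Proposition 1 is the upper bound. If $JL\ge M$, Theorem 1(i) attains it. If $JL\le M-1$, then (1) gives $L\ge N-1$, so we keep only $\mu=JL+1$ transmitters and apply Theorem 1(ii). The second assertion holds because the formula is strictly increasing in $\mu$. Finally, if $JL\le M-2$, then (1) forces $L\ge N$, and hence $M\ge N+2$. ∎

Setting $M=N=K$ in Theorem 1 and Proposition 1 gives the following.

**Corollary 2.** *The $K$-user X channel without CSIT reaches its optimal DoF $\frac{K^2}{2K-1}$ with one relay having $K-1$ antennas, or with $K$ single-antenna relays. It cannot do so with fewer than $K-1$ relay antennas in total.*

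For comparison, condition (1) asks for $(K-1)^2$ single-antenna relays.

## IV. Relay-Aided Interference Alignment for the $K$-user Interference Channel

As before, we give the upper bound first.

**Proposition 2.** *For all $J$ and $L$, the DoF of the $K$-user interference channel without CSIT is at most $\frac K2$.*

*Proof.* Fix $n\ne k$, and repeat the proof of Proposition 1 with all messages except $W_k$ included in $S_t$. The left side of (4) becomes $\ell R_k-o(\ell)$. Only the input of transmitter $k$ is now unknown, so after the known inputs are subtracted, the argument for (5) applies with $M=\mu=1$. Inequality (6) is unchanged. Hence $R_k+R_n\le\log P+o(\log P)$, and summing over all pairs gives the claim. ∎

The next theorem contains [1, Theorem 3] at full strength.

**Theorem 2.** *The $K$-user interference channel without CSIT achieves $\frac K2$ DoF if (i) $JL\ge K$, or (ii) $J=1$ and $L=K-1$. It achieves $\frac K2$ DoF whenever $JL^2\ge K(K-2)$.*

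*Proof.* For $K=2$, time sharing suffices, so let $K\ge3$. If $JL^2\ge K(K-2)$ and $JL\le K-1$, then $L>K-2$, and we are in case (ii). It is therefore enough to treat the two cases.

**Case (i).** Use $K$ relay antennas and two blocks of $T$ slots, with $D=K^2$ in (3). We identify $K\times K$ matrices $(x_{na})$ with points of $\mathbb C^D$.

In the first block, the transmitters send fresh vectors $\mathbf d(t)$ and the relay antennas hear $\mathbf z(t)=\mathbf F(t)\mathbf d(t)$. Put $\mathbf B(t)=\mathbf F(t)^{-1}$. In the second block only these antennas transmit, and $\mathbf G(s)$ denotes their channel matrix to the receivers in slot $s$. The points $\mathbf G(s)$ almost surely form an interpolation set. So do the points $\mathbf B(t)$, because inversion permutes the invertible matrices and these are dense.

Antenna $a$ finds $p_a\in\Pi_q$ with $p_a(\mathbf B(t))=z_a(t)$ for all $t$ in the first block, and sends $p_a(\mathbf G(s))$ in slot $s$. With $Q_n=\sum_a x_{na}p_a\in\Pi_{q+1}$, we have

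$$Y_n(s)=Q_n(\mathbf G(s)),\qquad d_n(t)=Q_n(\mathbf B(t)).$$

Receiver $n$ interpolates its second-block observations by $\tilde Q_n\in\Pi_q$ and evaluates $\tilde Q_n$ at the points $\mathbf B(t)$. Since $Q_n-\tilde Q_n$ vanishes on an interpolation set, the result is the vector of wanted symbols plus an error in a known space of dimension at most $\delta$. Projecting out that space leaves rank at least $T-\delta$. Lemma 1 gives $K(T-\delta)/(2T)$ DoF, which tends to $K/2$ as $q\to\infty$.

**Case (ii).** Use two slots. In the first, the transmitters send $\mathbf d$, and the relay hears $\mathbf z=\mathbf F\mathbf d$, where $\mathbf F$ is $(K-1)\times K$. Almost surely, the rows of $\mathbf F$ form a basis together with any one $\mathbf h_n=\mathbf h_n(1)$, and also together with any one $\mathbf e_n$. Write $\mathbf e_n=\lambda_n\mathbf h_n+\mathbf b_n\mathbf F$, so that

$$d_n=\lambda_nY_n(1)+\mathbf b_n\mathbf z.$$

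It suffices to deliver a nonzero multiple of $\mathbf b_n\mathbf z$ to each receiver $n$.

Given $\mathbf F$, the vector $\mathbf b_n$ is a rational function of $\mathbf h_n$, and it takes any prescribed value $\mathbf b$ at $\mathbf h_n=\mathbf e_n-\mathbf b\mathbf F$. By genericity, any $K-1$ of the vectors $\mathbf b_n\in\mathbb C^{K-1}$ are almost surely linearly independent. The same holds for the second-slot channels $\mathbf g_n=\mathbf g_n(2)$. Hence there are relations

$$\sum_n\beta_n\mathbf b_n=0,\qquad \sum_n\alpha_n\mathbf g_n=0$$

in which every coefficient is nonzero. Define $\mathbf U$ by $\alpha_n\mathbf g_n\mathbf U=\beta_n\mathbf b_n$ for $n<K$. The two relations give the same equation for $n=K$. In the second slot the relay alone transmits, and it sends $\mathbf U\mathbf z$. Receiver $n$ hears $(\beta_n/\alpha_n)\mathbf b_n\mathbf z$, so Lemma 1 applies with $r=1$ and $\tau=2$. ∎

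**Remark 4.** Case (i) is aligned network diagonalization [6] with the source precoding removed. In case (ii), $\mathbf U$ is the classical map carrying one projective frame to another. As noted in [1], the conclusion of case (ii) was also obtained in [10].

## V. Conclusion

Under the antenna condition of Tian and Yener, the X channel without CSIT has exactly $\frac{\mu N}{\mu+N-1}$ DoF, where $\mu=\min\{M,JL+1\}$. Their X channel theorem is thus false when $JL\le M-2$ and true otherwise, and their interference channel theorem is true as stated. Polynomial interpolation at the relays proves both results, apart from a boundary case in each that is settled by an explicit precoder. We have not determined the DoF of the X channel when $JL\le M-1$ and $L<N-1$, a range that lies outside condition (1).

## Appendix: Proof of Lemma 1

Write the signal of each node in each slot as a matrix applied to the list of the frame's data symbols and relay noises. The transmitters' matrices are fixed. Choose $\rho$ larger than their Frobenius norms, and let a relay remain silent in any slot in which the Frobenius norm of its matrix exceeds $\rho$. For $P\ge\rho^2$, independent $\mathcal{CN}(0,P/\rho^2)$ data symbols then meet all power constraints.

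Call a frame *good* if this rule silences no relay. This event depends only on the channel, and its probability $\pi_\rho$ tends to one as $\rho\to\infty$. The receivers discard all other frames.

In a good frame, a receiver applies its linear map and whitens the noise. It obtains $\mathbf A\mathbf d+\mathbf Z$, where $\mathbf d$ lists its wanted symbols and $\mathbf Z$ is standard Gaussian noise. The matrix $\mathbf A$ is known to the receiver, does not depend on $P$, and has rank at least $r$. Over independent frames this is a fading multiple access channel with receiver CSI. Independent Gaussian codebooks, which require no CSIT, achieve the sum rate [11, Ch. 10]

$$\frac1\tau\,E\Big[\mathbf 1_{\rm good}\log\det\big(\mathbf I+P\rho^{-2}\mathbf A\mathbf A^\dagger\big)\Big].$$

By Fatou's lemma, the lower limit of this rate divided by $\log P$ is at least $\pi_\rho r/\tau$. Letting $\rho\to\infty$ completes the proof. ∎
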